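\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sW}{\mathcal W}
\newcommand{\fr}[1]{\{\{#1\}\}}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf An Elementary Proof of Benford's Law\\[3pt] for the $3x+1$ Function}

\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{1.5\baselineskip}
{\bf ABSTRACT}
\end{center}
A finite sequence of positive numbers approximately obeys Benford's law to
base $B$ when its base $B$ logarithms have small discrepancy modulo one.
Lagarias and Soundararajan showed that for the first $N$ iterates of the
$3x+1$ function this discrepancy is at most $2N^{-1/36}$, apart from
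$O_B(N^{-1/36}X)$ seeds $x_0\le X$, whenever $X\ge 2^N$. This paper gives a
short proof of their theorem, with $O_B(N^{-1/6}X)$ exceptions. It uses no
exponential sums and quotes no bound for linear forms in logarithms. The only
result taken from the literature is the elementary inequality
$\mathrm{lcm}(1,\dots,m)<3^m$.

\section{Introduction}

The $3x+1$ function is defined by $T(n)=(3n+1)/2$ for odd $n$ and $T(n)=n/2$
for even $n$. Nobody knows whether every positive orbit reaches $1$, but the
beginning of a typical orbit is well understood. By work of Terras \cite{Te76}
and Everett \cite{Ev77}, its parities behave like tosses of a fair coin.

Kontorovich and Miller \cite{KM05} linked this behavior to Benford's law for
leading digits, proving a limit theorem for ratios of odd iterates. Lagarias
and Soundararajan \cite{LS06} then showed that most individual orbits obey the
law approximately over their first $N$ steps; see also the survey
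\cite[Theorem 9.3]{KL09}. Theirs is the only proof of this result that we know
of. It compares the logarithms of the iterates with a random walk whose steps
are
\begin{equation}\label{steps}
\theta_1=\log_B\tfrac32,\qquad \theta_2=\log_B\tfrac12,
\end{equation}
using an entropy bound to control the error. It then computes the mean square
of the exponential sums of the walk and applies the Erd\H{o}s--Tur\'an
inequality. The resulting small denominators are handled by a two-dimensional
Diophantine condition, deduced from Rhin's linear independence measure for
$1,\log2,\log3$ \cite{Rh87}. For later and finer work on the discrepancy of
random walks modulo one, see Berkes and Borda \cite{BB19}, \cite{BB20}.

We keep the random walk of \cite{LS06} and replace its analysis by a counting
argument. About half of the visits of the walk to an arc $I$ are followed by a
step $\theta_1$. About half of its visits to $I+\theta_1$ are preceded by a
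step $\theta_1$. These are the same steps, so the two arcs are visited about
equally often. The same holds for $\theta_2$. The visits are therefore nearly
invariant under rotation by $\delta=a\theta_1+b\theta_2$, for integers $a,b$ of
moderate size, and near invariance under one small rotation forces small
discrepancy.

The arithmetic needed is then only the \emph{existence} of one suitable small
$\delta$ at each scale, and an explicit integral supplies it. The entropy bound
also disappears: the trivial inequality $T(n)\ge n/2$ controls all but the
last $O(\log N)$ iterates, and these can be ignored.

The theorem is stated in \S2. In \S3 we reduce discrepancy to counts in short
arcs, and in \S4 we carry out the counting argument. In \S5 we pass to $3x+1$
orbits, construct $\delta$, and finish the proof.

Several classical ideas are borrowed, and reproved in the form needed. The
identity \eqref{hecke} underlies Hecke's theorem \cite{He22} that arcs of
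length $a\theta \bmod 1$ have bounded remainder for the rotation by $\theta$.
Reading a stationary process in both directions of time, as in
Lemma~\ref{shift}, is the forward--backward martingale device of Lyons and
Zheng \cite{LZ88}. The integrals in Lemma~\ref{small}, and the linear factors
in them, come from Rhin's method \cite{Rh87} (see also Wu \cite{Wu03}). We
choose small exponents for which every estimate can be checked by hand.

\paragraph{Notation.} The fractional part of $y$ is $\fr{y}$. For a random
variable $U$ we put $\|U\|=(\mathbb E\,U^2)^{1/2}$. All constants implied by
$\ll$ are absolute.

\section{Main Result}

\begin{defi}
The discrepancy of a real sequence $\sY=(y_1,\dots,y_N)$ is
\[
D(\sY)=\sup_{0\le\alpha\le\beta\le1}
\Big|\frac1N\#\{k:\alpha\le\fr{y_k}\le\beta\}-(\beta-\alpha)\Big|.
\]
\end{defi}

For a positive integer $x_0$ write $x_k=T^{(k)}(x_0)$ and
$\sY_N(x_0)=(\log_Bx_1,\dots,\log_Bx_N)$. The frequency of any block of
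leading base $B$ digits among $x_1,\dots,x_N$ differs from its Benford
probability by at most $D(\sY_N(x_0))$.

\begin{theorem}\label{main}
Let $B\ge2$, $N\ge1$ and $X\ge2^N$. For every $\epsilon>0$,
\begin{equation}\label{tail}
\#\{1\le x_0\le X: D(\sY_N(x_0))>\epsilon\}
\ll\frac{(\log B)^2}{\epsilon^{30}N}\,X.
\end{equation}
In particular, $D(\sY_N(x_0))\le2N^{-1/36}$ for all but at most
$c(B)N^{-1/6}X$ seeds $1\le x_0\le X$, where $c(B)$ depends only on $B$.
\end{theorem}

Since $N^{-1/6}\le N^{-1/36}$, this contains \cite[Theorem 2.1]{LS06}. The
better exponent is a by-product, and we have not tried to optimize it.

\section{Discrepancy and Short Arcs}

For an arc $I$ of $\RR/\ZZ$, with or without its endpoints, let $Z(\sY;I)$ be
the proportion of indices $k$ with $y_k\in I$ modulo one. Passing to the
complementary arc changes the sign of $Z(\sY;I)-|I|$, and one of the two arcs
is a subinterval of $[0,1)$. Hence
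\begin{equation}\label{arcs}
D(\sY)=\sup_I\big(Z(\sY;I)-|I|\big).
\end{equation}
In particular, adding a constant to every $y_k$ does not change $D(\sY)$.

\begin{prop}\label{disc}
(1) For $0<\delta<1$,
\begin{equation}\label{cells}
D(\sY)\le2\delta+\sum_{0\le j<2/\delta}
\big|Z\big(\sY;[j\delta,(j+1)\delta)\big)-\delta\big|.
\end{equation}

(2) If $0\le y_k'-y_k\le\eta$ for all but at most $R$ indices $k$, then
$D(\sY')\le D(\sY)+\eta+R/N$.
\end{prop}

\paragraph{Proof.} We use \eqref{arcs}. For (1), lift $I$ to an interval in
$[0,2)$. The intervals $[j\delta,(j+1)\delta)$ that meet it cover it, and their
total length is at most $|I|+2\delta$. For (2), extend $I$ to the left by
$\eta$, obtaining an arc $J$ (possibly the whole circle). Then
$Z(\sY';I)\le Z(\sY;J)+R/N$. \bsq

\section{Stochastic Process}

In this section $\theta_1,\theta_2$ are arbitrary real numbers. Let
$\sigma_1,\dots,\sigma_N$ be independent fair signs, and set
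\[
y_k=\begin{cases}y_{k-1}+\theta_1&\text{if }\sigma_k=1,\\
y_{k-1}+\theta_2&\text{if }\sigma_k=-1.\end{cases}
\]
The discrepancy of $\sY=(y_1,\dots,y_N)$ does not depend on $y_0$. We are
therefore free to take $y_0$ uniform on $[0,1)$ and independent of the signs.

\begin{theorem}\label{walk}
Let $a,b$ be integers such that $\delta=a\theta_1+b\theta_2$ lies in $(0,1)$,
and put $H=|a|+|b|$. Then for every $\lambda>0$,
\[
\mathrm{Prob}\big[D(\sY)>2\delta+\lambda\big]
\le\frac{81}{\lambda^2N}\Big(\frac H\delta\Big)^2.
\]
\end{theorem}

We apply the counting argument of the introduction to the sums
\[
S(t)=\sum_{k=1}^N\fr{y_k-t}.
\]

\begin{lemma}\label{shift}
For all real $t$ and $i=1,2$ we have $\|S(t-\theta_i)-S(t)\|\le3\sqrt N$.
\end{lemma}

\paragraph{Proof.} By symmetry we may take $i=1$. Put
$U_k=\fr{y_{k-1}+\theta_1-t}$ and $V_k=\fr{y_k-t}$. Since $U_k=V_k$ when
$\sigma_k=1$, we have
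\begin{equation}\label{both}
\sum_{k=1}^N(U_k-V_k)=\sum_{k=1}^N\sigma_kV_k-\sum_{k=1}^N\sigma_kU_k.
\end{equation}
The left side differs from $S(t-\theta_1)-S(t)$ by at most $1$.

Let $j<k$. The product $\sigma_jU_jU_k$ is a function of
$y_0,\sigma_1,\dots,\sigma_{k-1}$, so it is independent of $\sigma_k$. Thus
$\sigma_jU_j$ and $\sigma_kU_k$ are orthogonal.

Now read the walk backwards. Whatever the signs, $\fr{y_N}$ is uniform on
$[0,1)$, so $\fr{y_N},\sigma_1,\dots,\sigma_N$ are independent. The product
$\sigma_kV_jV_k$ is a function of $\fr{y_N},\sigma_{j+1},\dots,\sigma_N$, so it
is independent of $\sigma_j$. Thus $\sigma_jV_j$ and $\sigma_kV_k$ are
orthogonal too.

Each sum on the right of \eqref{both} has $N$ orthogonal terms bounded by $1$,
and so has norm at most $\sqrt N$. This gives the bound
$2\sqrt N+1\le3\sqrt N$. \bsq

\paragraph{Proof of Theorem \ref{walk}.} The difference
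$\fr{y-t-\delta}-\fr{y-t}$ equals $1-\delta$ if $y\in[t,t+\delta)$ modulo one,
and $-\delta$ otherwise. Therefore
\begin{equation}\label{hecke}
Z\big(\sY;[t,t+\delta)\big)-\delta=\frac{S(t+\delta)-S(t)}N.
\end{equation}
We can go from $t$ to $t+\delta$ in $H$ steps $\pm\theta_1,\pm\theta_2$. By
Lemma~\ref{shift} and the triangle inequality, \eqref{hecke} has norm at most
$3H/\sqrt N$. The sum in \eqref{cells} has at most $3/\delta$ terms, so its norm
is at most $9H/(\delta\sqrt N)$. Chebyshev's inequality finishes the proof. \bsq

\section{Application to the $3x+1$ map}

From now on $\theta_1,\theta_2$ are given by \eqref{steps}. The \emph{parity
vector} of a seed $x_0$ is $(x_0,\dots,x_{N-1})$ modulo $2$. It determines a
path $\sW=(w_1,\dots,w_N)$, where $w_0=0$ and $w_{j+1}-w_j$ is $\theta_1$ for
odd $x_j$ and $\theta_2$ for even $x_j$.

\begin{lemma}\label{orbit}
(1) If $X\ge2^N$, then at most $2X/2^N$ seeds $1\le x_0\le X$ have any given
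parity vector.

(2) If $x_0\ge2^N/N$, then $D(\sY_N(x_0))\le D(\sW)+(2+2\log_2N)/N$.
\end{lemma}

\paragraph{Proof.} (1) If $x_0$ and $x_0'$ share a parity vector with $m$ odd
entries, then $x_N-x_N'=3^m(x_0-x_0')/2^N$. This is an integer, so
$x_0\equiv x_0'\pmod{2^N}$. A residue class contains at most
$X/2^N+1\le2X/2^N$ of the seeds.

(2) The ratio $x_{j+1}/x_j$ is $\frac12$ for even $x_j$ and
$\frac32(1+\frac1{3x_j})$ for odd $x_j$. In particular $x_j\ge x_0/2^j$. As
$3\log B>1$, it follows that
\begin{equation}\label{close}
0\le\log_Bx_k-\log_Bx_0-w_k\le\sum_{j<k}\frac1{3x_j\log B}
\le\frac{2^k}{x_0}.
\end{equation}
This is at most $1/N$ for $k\le N-2\log_2N$. Apply Proposition~\ref{disc}(2)
with $\eta=1/N$ and $R=1+2\log_2N$. \bsq

It remains to find a small $\delta$ for which $H/\delta$ is not too large. We
use Hanson's elementary bound \cite[Theorem 1]{Ha72}, which states that
$\mathrm{lcm}(1,\dots,m)<3^m$ for all $m\ge1$.

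\begin{lemma}\label{small}
For every $0<\epsilon\le1$ there are integers $a,b$ such that
$\Lambda=a\log\frac32+b\log\frac12$ satisfies
\[
0<\Lambda\le\epsilon\qquad\text{and}\qquad
\frac{|a|+|b|}\Lambda\ll\epsilon^{-14}.
\]
\end{lemma}

\paragraph{Proof.} Let
\[
F(x)=\frac{(x-2)^2(x-3)^3(x-4)^2(5x-12)}{x^4}.
\]
Put $z=12/x$, $s=(x-3)^2$ and $r=(z-3)(6-z)$. Grouping the factors in two ways
gives
\begin{align}
F&=(x-7+z)^2\,(x^2-7x+16-z)\,(5-z),\label{integral}\\
72F&=(x-2)(x-3)^2(x-4)\cdot(z-3)(z-4)(z-5)(z-6)\notag\\
&=s(1-s)\cdot r(2-r).\label{size}
\end{align}
On $[2,4]$ we have $0\le s\le1$ and $0\le r\le\frac94$, so \eqref{size} gives
$|F|\le\frac1{288}$ there. Also $F(\frac72)=\frac{99}{38416}$, so
$F>\frac1{400}$ on a fixed interval around $\frac72$. On the complex circle
$|x|=3$ we have $|F|\le5^2\cdot6^3\cdot7^2\cdot27/3^4=88200$.

For even $n\ge2$ write
\[
G(x)=(x-3)F(x)^n=\sum_{|j|\le4n+1}c_jx^j,\qquad
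d=\mathrm{lcm}(1,\dots,4n+1)<3\cdot81^n.
\]
By \eqref{integral}, $G$ is a polynomial in $x$ and $12/x$ with integer
coefficients. Hence each term $c_jx^j$ is an integer at $x=2,3,4$. Integrating
term by term, we find integers $p,q$ with
\begin{equation}\label{pq}
d\int_2^3G(x)\frac{dx}x=dc_0\log\tfrac32+p,\qquad
d\int_3^4G(x)\frac{dx}x=dc_0\log\tfrac43+q.
\end{equation}
Since $c_0$ is the mean of $G$ on $|x|=3$, and $|G|\le1$ on $[2,4]$, we have
$|p|+|q|\ll88200^nd$.

Take $a=p+q$ and $b=p$, so that $\Lambda=q\log\frac32-p\log\frac43$. When we
substitute from \eqref{pq}, the terms in $c_0$ cancel. As $G\le0$ on $[2,3]$
and $G\ge0$ on $[3,4]$, what is left is
\[
\Lambda=d\log\tfrac43\int_2^3|G(x)|\frac{dx}x
+d\log\tfrac32\int_3^4|G(x)|\frac{dx}x>0.
\]
The bounds for $F$ now give $400^{-n}d\ll\Lambda\ll288^{-n}d$. Because
$(288/81)^2>12$ and $400\cdot88200<12^7$, we obtain, for an absolute constant
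$C$,
\[
\Lambda\le C\cdot12^{-n/2},\qquad\frac{|a|+|b|}\Lambda\ll12^{7n}.
\]
Choose the least even $n\ge2$ with $C\cdot12^{-n/2}\le\epsilon$. Then
$12^{n/2}\ll1/\epsilon$, and the lemma follows. \bsq

\paragraph{Proof of Theorem \ref{main}.} We may assume that $\epsilon\le1$ and
that $\epsilon^{30}N$ exceeds a large absolute constant, since otherwise
\eqref{tail} is trivial. Then $N$ is large and $\epsilon\ge N^{-1/30}$, so
$(2+2\log_2N)/N\le\epsilon/4$.

Apply Lemma~\ref{small} with $\epsilon/6$ in place of $\epsilon$. The number
$\delta=\Lambda/\log B=a\theta_1+b\theta_2$ satisfies $0<\delta<\epsilon/4$ and
$H/\delta\ll\epsilon^{-14}\log B$. By Theorem~\ref{walk} with
$\lambda=\epsilon/4$, the proportion $P$ of the $2^N$ parity vectors for which
$D(\sW)>3\epsilon/4$ satisfies
\[
P\ll\frac{(\log B)^2}{\epsilon^{30}N}.
\]
By Lemma~\ref{orbit}(2), a seed counted in \eqref{tail} either has one of these
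parity vectors or is smaller than $2^N/N$. By Lemma~\ref{orbit}(1), there are at
most $2PX+X/N$ such seeds. This proves \eqref{tail}. Taking
$\epsilon=2N^{-1/36}$ gives the last assertion. \bsq

\paragraph{Remarks.} (1) A reader who grants Rhin's bound
$|\Lambda|\gg(|a|+|b|)^{-7.616}$, as \cite{LS06} does, may skip the proof of
Lemma~\ref{small}. The pigeonhole principle gives $0<\Lambda\le\epsilon$ with
$|a|+|b|\ll1/\epsilon$, and the lemma follows with $8.616$ in place of $14$. The
recent preprint \cite[Theorem 11.1]{Ch26}, which bounds the irrationality
exponent of $\log2/\log3$ by $3$, would in the same way allow any exponent
greater than $3$.

(2) Some Diophantine input is unavoidable. Let $B=2$ and $\eta=|q\log_23-p|$,
with $p,q$ positive integers. For $N\le1/(4\eta)$, every $w_k$ lies within
$1/(4q)$ of a multiple of $1/q$, so $D(\sW)\ge1/(2q)$ for every parity vector.
Letting $X\to\infty$ and using \eqref{close}, we see that the theorem of
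\cite{LS06} itself implies $\eta\gg q^{-36}$.

\begin{thebibliography}{99}

\bibitem{BB19}
I. Berkes and B. Borda,
On the discrepancy of random subsequences of $\{n\alpha\}$,
arXiv:1910.11766.

\bibitem{BB20}
I. Berkes and B. Borda,
On the discrepancy of random subsequences of $\{n\alpha\}$ II,
arXiv:2010.07251.

\bibitem{Ch26}
G. V. Chudnovsky,
Irrationality exponents of logarithmic numbers: values, quotients, and graded
approximation, arXiv:2610.28079.

\bibitem{Ev77}
C. J. Everett,
Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$,
Adv. Math. {\bf 25} (1977), 42--45.

\bibitem{Ha72}
D. Hanson,
On the product of the primes,
Canad. Math. Bull. {\bf 15} (1972), 33--37.

\bibitem{He22}
E. Hecke,
\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins,
Abh. Math. Sem. Univ. Hamburg {\bf 1} (1922), 54--76.

\bibitem{KL09}
A. V. Kontorovich and J. C. Lagarias,
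Stochastic models for the $3x+1$ and $5x+1$ problems,
arXiv:0910.1944.

\bibitem{KM05}
A. V. Kontorovich and S. J. Miller,
Benford's law, values of $L$-functions and the $3x+1$ problem,
Acta Arith. {\bf 120} (2005), 269--297.

\bibitem{LS06}
J. C. Lagarias and K. Soundararajan,
Benford's law for the $3x+1$ function,
J. London Math. Soc. (2) {\bf 74} (2006), 289--303; arXiv:math/0509175.

\bibitem{LZ88}
T. J. Lyons and W. Zheng,
A crossing estimate for the canonical process on a Dirichlet space and a
tightness result,
Ast\'erisque {\bf 157--158} (1988), 249--271.

\bibitem{Rh87}
G. Rhin,
Approximants de Pad\'e et mesures effectives d'irrationalit\'e,
in: {\it S\'eminaire de Th\'eorie des Nombres, Paris 1985--86},
Progr. Math. {\bf 71}, Birkh\"auser, Boston 1987, 155--164.

\bibitem{Te76}
R. Terras,
A stopping time problem on the positive integers,
Acta Arith. {\bf 30} (1976), 241--252.

\bibitem{Wu03}
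Q. Wu,
On the linear independence measure of logarithms of rational numbers,
Math. Comp. {\bf 72} (2003), 901--911.

\end{thebibliography}
\end{document}
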